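# A short proof of heat smoothing for mean-zero functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heilman, Mossel and Oleszkiewicz proved that a symmetric Markov semigroup with a spectral gap contracts mean-zero functions in every $L^p$, $1<p<\infty$, at an explicit exponential rate. We give a short, self-contained proof with the same rate. For mean-zero $f$, the moment $\mathbb E|f|^p$ is a covariance, and covariance is itself a Dirichlet form. A single pointwise comparison therefore handles both sides of the required $L^p$ Poincaré inequality. The argument also gives their refined rate and their extension to arbitrary probability spaces.

## 1. Introduction

Let $(\Omega,\mu)$ be a finite probability space and let $P_t=e^{-tL}$ be a symmetric Markov semigroup on it. That is, each $P_t$ is self-adjoint on $L^2(\mu)$, preserves nonnegativity, and satisfies $P_t1=1$. All functions are real-valued. Write $\mathcal E(u,v)=\mathbb E[u\,Lv]$, and assume the Poincaré inequality

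$$
\operatorname{Var}(u)\le C\,\mathcal E(u,u)\qquad\text{for all }u:\Omega\to\mathbb R, \tag{1}
$$

with a constant $C>0$. For $s>0$ we write $a^{\langle s\rangle}=\operatorname{sign}(a)|a|^s$.

**Theorem 1** (Heilman–Mossel–Oleszkiewicz [HMO, Theorems 1.17 and 1.18]). *Let $1<p<\infty$ and $c_p=\dfrac{2p-2}{p^2-2p+2}$. If $\mathbb Ef=0$, then*

$$
\mathbb E\big[f^{\langle p-1\rangle}Lf\big]\ge \frac{c_p}{C}\,\mathbb E|f|^p \tag{2}
$$

*and*

$$
\|P_tf\|_p\le e^{-c_pt/C}\,\|f\|_p\qquad\text{for all }t\ge0. \tag{3}
$$

On the cube $\{-1,1\}^n$ we have $\mathcal E(u,u)=\sum_S|S|\,\widehat u(S)^2\ge\operatorname{Var}(u)$, so (1) holds with $C=1$. In that case (3) is [HMO, Theorem 1.2], the degree-one case of the heat smoothing conjecture of Mendel and Naor [MN].

### Previous proofs

Cattiaux, Guillin and Roberto [CGR] proved an estimate of the form (3) for diffusions and $p\ge2$, with a rate that is exponentially small in $p$. An interpolation argument inspired by Nazarov [HMO, Section 4] covers all $p$. In place of $c_p$ it gives $2^{3-p^*}/p^*$, where $p^*=\max(p,\frac p{p-1})$. Conde-Alonso, Parcet and Ricard [CPR] gave another argument, valid also for noncommutative Markov maps, which does not recover $c_p$ either.

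The only earlier proof I know that reaches $c_p$ is that of [HMO, Sections 2–3]. It combines (1) and the Stroock–Varopoulos inequality with the moment estimate

$$
\big(\mathbb E f_+^{p/2}-\mathbb E f_-^{p/2}\big)^2\le\Big(1-\frac{p^2}{2(p^2-2p+2)}\Big)\mathbb E|f|^p\qquad(\mathbb Ef=0). \tag{4}
$$

Most of the work lies in (4), which takes three lemmas [HMO, Lemmas 2.1–2.3]. Four applications of Hölder's inequality, two for $p<2$ and two for $p>2$, produce a nonlinear four-term inequality between moments of $f_+$ and $f_-$. A separate two-variable inequality, proved by power series, converts it into (4). The semigroup proof in [HMO, Section 5] relies on the same moment computation.

### What is new

The proof below removes that computation. The new step is to write

$$
\mathbb E|f|^p=\operatorname{Cov}\big(f^{\langle p-1\rangle},f\big)
$$

and to apply the *reverse* Stroock–Varopoulos inequality to this covariance. The reverse inequality, with exactly the constant needed, follows from the forward one by changing a sign. The only estimate used besides (1) is Cauchy–Schwarz on an interval, and all $p\in(1,\infty)$ are treated at once.

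The pointwise comparison itself is classical. The lower bound is due to Stroock [S] and Varopoulos [V]. Two-sided versions appear in work of Carlen, Kusuoka and Stroock [CKS] and of Liskevich and Semenov [LS]; see [GK, Sections 1–2] for the history. We prove the version we need.

Section 2 is the complete proof of Theorem 1. Section 3 recovers the two strengthenings of it given in [HMO].

## 2. Proof of Theorem 1

Put $\delta=(1-2/p)^2$, so that

$$
1-\delta=\frac{4(p-1)}{p^2}>0,\qquad c_p=\frac{1-\delta}{1+\delta}.
$$

For $a,b\in\mathbb R$ let

$$
A(a,b)=(a-b)\big(a^{\langle p-1\rangle}-b^{\langle p-1\rangle}\big),\qquad
B(a,b)=\big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2 .
$$

**Lemma.** $(1-\delta)B\le A\le(1+\delta)B$.

*Proof.* By symmetry assume $a\ge b$. The lower bound is Cauchy–Schwarz:

$$
B(a,b)=\frac{p^2}{4}\Big(\int_b^a|s|^{p/2-1}\,ds\Big)^2
\le\frac{p^2}{4}(a-b)\int_b^a|s|^{p-2}\,ds=\frac{A(a,b)}{1-\delta}.
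$$

For the upper bound, expand the products to get

$$
(B-A)(a,b)=ab\,\big(|a|^{p/2-1}-|b|^{p/2-1}\big)^2, \tag{5}
$$

where the right side is read as $0$ if $ab=0$. Thus $A\le B$ when $ab\ge0$. When $ab<0$, use that (5) is odd in $b$, and apply the lower bound at $(a,-b)$:

$$
(A-B)(a,b)=(B-A)(a,-b)\le\delta B(a,-b)\le\delta B(a,b).\qquad\square
$$

*Proof of Theorem 1.* Both $\operatorname{Cov}(u,v)$ and $\mathcal E(u,v)$ have the form

$$
\frac12\sum_{x\ne y}w(x,y)\,\big(u(x)-u(y)\big)\big(v(x)-v(y)\big),\qquad w\ge0. \tag{6}
$$

For the covariance, $w(x,y)=\mu(x)\mu(y)$. For $\mathcal E$, the symmetry of $L$ and $L1=0$ give (6) with

$$
w(x,y)=-\mathbb E[1_xL1_y]=\lim_{t\downarrow0}t^{-1}\,\mathbb E[1_xP_t1_y]\ge0 .
$$

So the Lemma, with $a=f(x)$ and $b=f(y)$, applies term by term to both forms. Let $g=f^{\langle p/2\rangle}$. Using in turn $\mathbb Ef=0$, the upper bound, (1), and the lower bound, we obtain

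$$
\boxed{\;\mathbb E|f|^p=\operatorname{Cov}\big(f^{\langle p-1\rangle},f\big)
\le(1+\delta)\operatorname{Var}(g)
\le(1+\delta)\,C\,\mathcal E(g,g)
\le\frac{1+\delta}{1-\delta}\,C\,\mathcal E\big(f^{\langle p-1\rangle},f\big).\;} \tag{7}
$$

This is (2). The function $f_t=P_tf$ also has mean zero, so (2) gives

$$
\frac{d}{dt}\,\mathbb E|f_t|^p=-p\,\mathbb E\big[f_t^{\langle p-1\rangle}Lf_t\big]\le-\frac{p\,c_p}{C}\,\mathbb E|f_t|^p. \tag{8}
$$

Hence $e^{pc_pt/C}\,\mathbb E|f_t|^p$ is nonincreasing, which is (3). $\square$

## 3. The refined rate and general probability spaces

Nothing in this section is needed for Theorem 1.

### The refined rate

In (7) we may replace $1+\delta$ by the best constant $K_p=\sup_{a\ne b}A(a,b)/B(a,b)$. This is the constant in the Liskevich–Semenov inequality; see [KS, Theorem E.1]. The same proof then gives (2) and (3) with $c_p$ replaced by

$$
\gamma_p=\frac{4(p-1)}{p^2K_p}\ \ge\ c_p .
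$$

This is exactly the refined rate of [HMO, Remark 3.2], as we now check. Clearly $K_2=1$, so let $p\neq2$. By (5), only pairs with $ab<0$ matter in the supremum. By homogeneity and symmetry we may take $a=z$ and $b=-1/z$ with $z\ge1$. With $u=z^{|p-2|/2}$, formula (5) gives

$$
\frac{A(a,b)}{B(a,b)}=1+\left(\frac{u-u^{-1}}{u^{p/(p-2)}+u^{-p/(p-2)}}\right)^2 .
$$

Therefore, in the notation of [HMO],

$$
K_p=1+\kappa(p)^{-2},\qquad\text{where }\ \kappa(p)=\inf_{u>1}\frac{u^{p/(p-2)}+u^{-p/(p-2)}}{u-u^{-1}} .
$$

### General probability spaces

The next statement contains [HMO, Proposition 5.5]. We deduce it from Section 2 by the standard approximation with bounded generators. Recall that a symmetric Markov operator preserves means and is a contraction on every $L^q$, $1\le q\le\infty$.

**Theorem 2.** *Let $(P_t)_{t\ge0}$ be a semigroup of symmetric Markov operators on an arbitrary probability space. Suppose that $\|P_tu\|_2\le e^{-t/C}\|u\|_2$ for all $t>0$ and all mean-zero $u\in L^2$. Then for $1<p<\infty$, $t>0$ and every mean-zero $f\in L^p$,*

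$$
\|P_tf\|_p\le e^{-\gamma_pt/C}\|f\|_p .
$$

*Proof.* By density we may assume that $f$ is bounded. Fix $t>0$, and for $n\ge2$ put

$$
Q_n=P_{t/n},\qquad L_n=I-Q_n,\qquad \lambda_n=1-e^{-t/(nC)}.
$$

By hypothesis, the form $\mathbb E[u\,L_nv]$ satisfies (1) with constant $1/\lambda_n$. On functions that are constant on the cells $S_i$ of a finite measurable partition, it has the form (6) with weights $\mathbb E[1_{S_i}Q_n1_{S_j}]\ge0$. So (7), with $K_p$ in place of $1+\delta$, gives

$$
\mathbb E\big[h^{\langle p-1\rangle}L_nh\big]\ge\gamma_p\lambda_n\,\mathbb E|h|^p
$$

for every simple mean-zero $h$. By uniform approximation this holds for every bounded mean-zero $h$.

Since $L_n$ is bounded on $L^\infty$, the curve $s\mapsto e^{-sL_n}f$ is differentiable in $L^\infty$, and it consists of mean-zero functions. The computation (8) therefore applies. At $s=n$ it yields

$$
\|e^{-nL_n}f\|_p\le e^{-\gamma_pn\lambda_n}\|f\|_p. \tag{9}
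$$

On $L^2$, the operator $Q_n=P_{t/(2n)}^2$ is a positive semidefinite contraction, so $L_n$ has spectrum in $[0,1]$. Also $P_t=(I-L_n)^n$. For $0\le y\le1$,

$$
0\le e^{-ny}-(1-y)^n\le n\,e^{-(n-1)y}\,\frac{y^2}{2}\le\frac n{(n-1)^2}.
$$

By the spectral theorem, $e^{-nL_n}f\to P_tf$ in $L^2$, and hence almost everywhere along a subsequence. Since $n\lambda_n\to t/C$, Fatou's lemma applied to (9) finishes the proof. $\square$
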